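\documentclass[reqno]{amsart}

\usepackage{amsthm, amssymb, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak S}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\hQ}{\widehat Q}
\newcommand{\tA}{\widetilde A}
\newcommand{\tR}{\widetilde R}
\newcommand{\End}{\operatorname{End}}

\title[Graded Towers of Algebras and Quiver Hecke Algebras]
{\bf Graded Towers of Algebras\\ and Quiver Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

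\begin{abstract}
Bergeron, Lam and Li showed that a Hopf structure on the Grothendieck groups of a tower of algebras determines the dimensions of the algebras, and they asked for a structure theorem. We prove one for graded towers whose first term is a product of polynomial rings in one variable. If such a tower gives rise to a twisted Hopf algebra and its second term is nondegenerate, then it is a tower of quiver Hecke algebras, up to a twist of the external multiplication. We deduce that the Khovanov--Lauda--Rouquier categorification is unique: in every symmetrizable type, a graded tower categorifies the positive half of the quantum group with its bilinear form if and only if it is a twist of a Khovanov--Lauda--Rouquier tower.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Induction and restriction give the Grothendieck groups of a tower of algebras $\bigoplus_{n\ge0}A_n$ a product and a coproduct. We ask how much of the tower can be recovered from the requirement that these form a Hopf algebra. We proceed in two steps:
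\begin{equation}\label{eq:steps}
\text{Hopf algebra}\longrightarrow\text{dimension formula}\longrightarrow\text{generators and relations.}
\end{equation}
The first step is due to Bergeron, Lam and Li. Starting from the axioms of \cite{BL}, they proved that $\dim(A_n)=r^nn!$ for a tower of finite-dimensional algebras \cite{BLL1}, and later gave a $q$-analogue \cite{BLL2}. We recall the version that we need in Section~\ref{sec:towers}. The second step is the main content of this paper.

The classical examples are the symmetric group algebras, which give the symmetric functions \cite{Z}, and the $0$-Hecke algebras, which give the noncommutative symmetric and the quasi-symmetric functions \cite{KT}. Both are among the algebras $H_n(a,b)$ with generators $T_1,\ldots,T_{n-1}$ satisfying the braid relations and $T_k^2=aT_k+b$. Following a suggestion of Thibon, the authors of \cite{BLL1} raised the problem of classifying the Hopf algebras that come from towers, and of finding a structure theorem for the towers themselves. In \cite{BLL2} they conjectured that for $r=1$ only the Hopf algebras of the towers $H(a,b)$ occur.

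A large supply of new examples appeared at about the same time. Khovanov and Lauda \cite{KL1,KL2} and Rouquier \cite{R} introduced the {\it quiver Hecke algebras}, or {\it KLR algebras}, whose Grothendieck groups give the positive half of any symmetrizable quantum group. Versions for quivers with loops were studied in \cite{KOP,KKP}. These towers are graded, their first term is a product of polynomial rings, and their Hopf structure is twisted by powers of $q$. They are defined by a long list of relations. Our first theorem says that these relations are forced by the Hopf structure.

Call a graded tower {\it polynomial} if $A_1=\prod_{i\in I}\C[x]$, with the variables in positive degrees. Call it {\it nondegenerate} if, for all $i,j\in I$, the part of $A_2$ of weight $i+j$ is a noncommutative prime ring.

\begin{theorem}\label{thm:structure}
Let $A$ be a nondegenerate polynomial tower whose Grothendieck group $K(A)$ is a twisted Hopf algebra. Then $A$ is a twist of a tower of quiver Hecke algebras $R(P,Q)$. Moreover $K(A)\cong K(R(P,Q))$ as twisted Hopf algebras with their bases of indecomposable projective modules. Conversely, every $R(P,Q)$ is a nondegenerate polynomial tower whose Grothendieck group is a twisted Hopf algebra.
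\end{theorem}

The towers $R(P,Q)$ and their twists are defined in Section~\ref{sec:qha}. A twist changes neither the algebras $A_n$ nor the subalgebras $A_m\ot A_n\subset A_{m+n}$. It only composes each embedding with an automorphism. We do not assume that $A$ is generated by $A_2$, or that any braid relation holds, or that Mackey's formula holds outside the Grothendieck group.

When $|I|=1$ we obtain the list of Hopf algebras predicted in \cite{BLL2}, with one addition coming from the nilHecke algebras.

\begin{corollary}\label{cor:one}
In Theorem~\ref{thm:structure} suppose that $A_1=\C[x]$. Then the specialization of $K(A)$ at $q=1$, with its distinguished basis, is either $K(H(a,b))$ for some $a,b\in\C$ or the divided power Hopf algebra $\bigoplus_n\Z\,\theta^n/n!$.
\end{corollary}

For quantum groups, polynomiality and nondegeneracy need not be assumed. Let $\ff$ be Lusztig's integral form of the positive half of the quantum group of a symmetrizable Cartan datum \cite{L}. We say that a graded tower {\it categorifies $\ff$} if $K(A)\cong\ff$ as algebras and the graded dimensions of $A$ are given by Lusztig's bilinear form. The precise definition is in Section~\ref{sec:unique}.

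\begin{theorem}\label{thm:unique}
A graded tower categorifies $\ff$ if and only if it is a twist of a KLR tower of the same Cartan datum. If the Dynkin diagram is connected, the twist can be taken to be a rescaling of the generators.
\end{theorem}

The ``if'' direction is essentially the categorification theorem of \cite{KL1,KL2,R}. The converse is, to our knowledge, new even for $\mathfrak{sl}_2$. It is an analogue of the theorem of Kazhdan and Wenzl \cite{KW}, which recovers the representation category of quantum $\mathfrak{sl}_N$, up to a twist, from its Grothendieck semiring.

The closest earlier result is due to Cautis \cite{C}. In simply-laced type, he constructs an action of KLR algebras, modulo certain negligible morphisms, from a categorical action of the whole Lie algebra with biadjoint functors and an additional nondegenerate datum. We use only the positive half, so no adjunctions are available, and we obtain an isomorphism rather than an action. Two ideas that we use appear in \cite{C} and, for $\mathfrak{sl}_2$, in Lauda's exposition \cite{La}: graded dimensions locate the generators, and the generators can then be rescaled. The uniqueness theorems of \cite{CR,R,LW} concern categorifications of representations, and they take a Hecke or KLR action as part of the hypothesis.

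Our theorems are about graded towers. They do not settle the conjecture of \cite{BLL2} for finite-dimensional towers; see Remark~\ref{rem:finite}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From graded towers of algebras to twisted Hopf algebras}\label{sec:towers}

Algebras and modules are $\Z$-graded vector spaces over $\C$. Their homogeneous components are finite-dimensional and vanish in sufficiently negative degrees, so that the graded dimension $\dim_q$ lies in $\N((q))$. Algebra homomorphisms preserve degrees. An algebra is {\it connected} if it vanishes in negative degrees and is $\C$ in degree zero. Projective modules over a connected algebra are free.

A {\it graded tower} is a sum $A=\bigoplus_{n\ge0}A_n$, with an associative unital external multiplication $\rho$, satisfying the following version of the axioms of \cite{BL}.

\smallskip
\noindent(1) Each $A_n$ is a graded algebra, $A_0=\C$, and $A_1=\prod_{i\in I}B_i$ is a finite product of connected algebras.

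\smallskip
\noindent(2) Each $\rho_{m,n}\colon A_m\ot A_n\to A_{m+n}$ is an injective unital algebra homomorphism.

\smallskip
\noindent(3) $A_{m+n}$ is finitely generated and projective as a left and as a right $A_m\ot A_n$-module.

\medskip
Let $e_i$ be the unit of $B_i$. For a word $\bi=i_1\cdots i_n$ in $I$ we set
$$
e(\bi)=\rho(e_{i_1}\ot\cdots\ot e_{i_n}),\qquad S_\bi=\rho(B_{i_1}\ot\cdots\ot B_{i_n}),\qquad S=\bigoplus_{\bi\in I^n}S_\bi\subset A_n .
$$
The {\it weight} of $\bi$ is $i_1+\cdots+i_n\in\N I$. For $w\in\s_n$, the word $w\bi$ has the letter $i_k$ in position $w(k)$. By (3), the space $e(\bj)A_ne(\bi)$ is free of finite rank as a left $S_\bj$-module and as a right $S_\bi$-module.

Let $K_n$ be the Grothendieck group of finitely generated graded projective left $A_n$-modules. By the Krull--Schmidt theorem it is a free $\Z[q,q^{-1}]$-module, with a basis given by the indecomposable modules up to shift. Two projective modules with the same class are isomorphic. The Grothendieck group of $A_m\ot A_n$ is $K_m\ot K_n$. Induction and restriction therefore define a product and a coproduct $\Delta$ on $K(A)=\bigoplus_nK_n$. We put $\theta_i=[B_i]$ and $\theta_\bi=\theta_{i_1}\cdots\theta_{i_n}=[A_ne(\bi)]$.

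Fix an integer matrix $(d_{ij})_{i,j\in I}$ and let $d(\,\cdot\,,\cdot\,)$ be the corresponding bilinear form on $\Z I$. We say that $K(A)$ is a {\it twisted Hopf algebra} if two conditions hold. First, $e(\bj)A_ne(\bi)=0$ unless $\bi$ and $\bj$ have the same weight, so that $K(A)$ is graded by weights. Second, $\Delta$ is multiplicative for the product
$$
(a\ot b)(a'\ot b')=q^{d(|b|,|a'|)}\,aa'\ot bb',
$$
where $|b|$ is the weight of $b$. Nothing is assumed about the Grothendieck group of simple modules.

The first arrow of \eqref{eq:steps} is the following analogue of the dimension theorems of \cite{BLL1,BLL2}. Put $d(w,\bi)=\sum d_{i_ki_l}$, summed over $k<l$ with $w(k)>w(l)$.

\begin{proposition}\label{prop:dim}
If $K(A)$ is a twisted Hopf algebra, then for all $\bi,\bj\in I^n$
\begin{equation}\label{eq:dim}
\dim_q e(\bj)A_ne(\bi)=\Bigl(\sum_{w\colon w\bi=\bj}q^{d(w,\bi)}\Bigr)\prod_{k=1}^n\dim_qB_{i_k}.
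\end{equation}
\end{proposition}

\begin{proof}
The class of $A_ne(\bi)$ as an $S$-module is the component in $K_1^{\ot n}$ of the iterated coproduct of $\theta_{i_1}\cdots\theta_{i_n}$. Since each $\theta_i$ is primitive, this component is $\sum_wq^{d(w,\bi)}[S_{w\bi}]$. Now multiply by $e(\bj)$.
\end{proof}

Suppose that $A$ is polynomial, so that $B_i=\C[x]$ with $x$ of degree $\delta_i>0$. Let $x_k\in S$ be the element given by $x$ in the $k$th tensor factor, so that $S_\bi=\C[x_1,\ldots,x_n]e(\bi)$. Let $F_\bi$ be the fraction field of $S_\bi$, and put $F=\bigoplus_\bi F_\bi$. Finally put $A(i,j)=eA_2e$, where $e=e(ij)+e(ji)$ for $i\ne j$ and $e=e(ii)$ for $i=j$. Nondegeneracy means that every $A(i,j)$ is prime and not commutative.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From quiver Hecke algebras to graded towers}\label{sec:qha}

This section recalls the algebras of \cite{KL1,KL2,R,KOP}, with slightly more general parameters. Fix the integers $\delta_i$ and $d_{ij}$. Choose polynomials $P_i(u,v)$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$ for all $i,j\in I$. We require $P_i$ to be homogeneous of degree $d_{ii}+\delta_i$ and $Q_{ij}$ to be homogeneous of degree $d_{ij}+d_{ji}$. Here $u,v$ have degrees $\delta_i,\delta_i$ in $P_i$ and $\delta_i,\delta_j$ in $Q_{ij}$. Set
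$$
g_i=\frac{P_i(u,v)}{u-v},\qquad \hQ_{ii}=Q_{ii}+g_i(u,v)g_i(v,u),\qquad \hQ_{ij}=Q_{ij}\quad(i\ne j).
$$
We require that $\hQ_{ij}\ne0$ for all $i,j$.

The group $\s_n$, with simple transpositions $s_k$, acts on $F$ by permuting variables and words. Let $\tR_n$ be the algebra generated by $F$ and $\sigma_1,\ldots,\sigma_{n-1}$, subject to the braid relations of $\s_n$ and
\begin{equation}\label{eq:sigma}
\sigma_kp=s_k(p)\sigma_k\quad(p\in F),\qquad \sigma_k^2e(\bi)=\hQ_{i_ki_{k+1}}(x_k,x_{k+1})e(\bi).
\end{equation}
It is a free $F$-module with basis $\{\sigma_w\}_{w\in\s_n}$. Indeed these elements span, and the relations hold in the crossed product defined by
$$
\sigma_w\sigma_{w'}e(\bi)=\sigma_{ww'}\prod\hQ_{i_ki_l}(x_k,x_l)\,e(\bi),
$$
where the product is over the pairs $k<l$ inverted by $w'$ but not by $ww'$. This rule is associative, because a pair of strands crossing $t$ times contributes $\lfloor t/2\rfloor$ factors under any bracketing.

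Write
$$
g^{kl}=\sum_{\bi\colon i_k=i_l}g_{i_k}(x_k,x_l)e(\bi),\qquad Q^{kl}=\sum_\bi Q_{i_ki_l}(x_k,x_l)e(\bi).
$$
The {\it quiver Hecke algebra} $R_n$ is the subalgebra of $\tR_n$ generated by $S$ and the elements
$$
\tau_k=\sigma_k-g^{k,k+1}.
$$
It is graded, with $\tau_ke(\bi)$ in degree $d_{i_ki_{k+1}}$. Concatenation makes $R(P,Q)=\bigoplus_nR_n$ an associative algebra.

\begin{proposition}\label{prop:converse}
$R(P,Q)$ is a nondegenerate polynomial tower, and its Grothendieck group is a twisted Hopf algebra.
\end{proposition}

\begin{proof}
Distant $\tau_k$ commute. Expanding $\tau_k=\sigma_k-g^{k,k+1}$ gives the following relations and their shifts to other positions:
\begin{align}
\tau_1p&=s_1(p)\tau_1+g^{12}(s_1(p)-p),\notag\\
\tau_1^2&=Q^{12}-(g^{12}+g^{21})\tau_1,\label{eq:quad}\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2&=L\tau_1+M\tau_2+g^{13}(Q^{23}-Q^{12}),\label{eq:braid}
\end{align}
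where
$$
L=g^{13}g^{21}+g^{12}g^{23}-g^{13}g^{23},\qquad M=g^{12}g^{13}-g^{13}g^{32}-g^{12}g^{23}.
$$
For $p\in S$ all the coefficients are polynomials, since they have at most simple poles along $x_k=x_l$ and the residues vanish.

Choose a reduced word for each $w\in\s_n$ and let $\tau_w$ be the corresponding product. The relations show that the $\tau_w$ span $R_n$ as a left and as a right $S$-module. They are independent, since $\tau_w-\sigma_w$ is a combination of the $\sigma_v$ with $v$ shorter than $w$. Conditions (1)--(3) follow: the shortest coset representatives give left and right bases of $R_{m+n}$ over $R_m\ot R_n$. Each $R(i,j)$ is an order in a noncommutative simple algebra, namely a summand of $\tR_2$, and so is prime and not commutative.

The Mackey filtration of \cite[Proposition 2.18]{KL1} is constructed using only this basis and the fact that, modulo shorter terms, the $\tau_k$ satisfy the braid relations, $\tau_k^2=0$ and $\tau_kp=s_k(p)\tau_k$. It therefore exists for $R(P,Q)$. Applied to projective modules, it shows that $\Delta$ is multiplicative.
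\end{proof}

A {\it KLR tower} for a Cartan datum $(I,\cdot)$ is a tower $R(P,Q)$ with
$$
\delta_i=i\cdot i,\qquad d_{ij}=-i\cdot j,\qquad P_i=1,\qquad Q_{ii}=0,\qquad Q_{ij}(u,0)\ne0\quad(i\ne j).
$$
In this case the relations above are those of \cite{R}.

A graded tower $A$ is a {\it twist} of a graded tower $R$ if there are algebra isomorphisms $\iota_n\colon R_n\to A_n$, preserving the idempotents $e(\bi)$, such that
$$
\rho^A_{m,n}\circ(\iota_m\ot\iota_n)=\iota_{m+n}\circ\rho^R_{m,n}\circ\alpha_{m,n}.
$$
Here $\alpha_{m,n}$ is an automorphism of $R_m\ot R_n$ which fixes every element of $R_m\ot1$ and every idempotent $1\ot e(\bj)$.

The simplest twists are the following. A {\it rescaling} is an automorphism of $R(P,Q)$ which multiplies $x_ke(\bi)$ by a constant depending only on $i_k$, and $\tau_ke(\bi)$ by a constant depending only on $(i_k,i_{k+1})$. Choose a rescaling $\omega_i$ for each $i\in I$, and put $\omega_\nu=\prod_i\omega_i^{\nu_i}$ for $\nu=\sum_i\nu_i\,i$. Then $\alpha(a\ot b)=a\ot\omega_\nu(b)$, for $a$ of weight $\nu$, defines a twist $R^\omega$. These are the twists meant in the last sentence of Theorem~\ref{thm:unique}.

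%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From the dimension formula to quiver Hecke algebras}\label{sec:recon}

Throughout this section $A$ is a polynomial tower satisfying \eqref{eq:dim}. We prove the following theorem, which is the second arrow of \eqref{eq:steps}.

\begin{theorem}\label{thm:recon}
If $A$ is nondegenerate, then $A$ is a twist of some $R(P,Q)$ with the same integers $\delta_i$ and $d_{ij}$.
\end{theorem}

We first pass to fractions. Let $p\in S$ have all its components nonzero. Right multiplication by $p$ is injective on the finite length $F$-module $F\ot_SA_n$, hence bijective. The same holds with left and right exchanged. These elements $p$ thus form a two-sided Ore set of regular elements, and
$$
\tA_n=F\ot_SA_n=A_n\ot_SF
$$
is a ring containing $A_n$. The maps $\rho_{m,n}$ extend to these rings. By \eqref{eq:dim}, the space $e(\bj)\tA_ne(\bi)$ has dimension $\#\{w: w\bi=\bj\}$ on either side.

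\begin{lemma}\label{lem:two}
\begin{enumerate}
\item[(a)] Let $i\ne j$. Then $e(ij)A_2e(ij)=S_{ij}$, and there is an element $\tau_{ij}$ of degree $d_{ij}$ with $e(ji)A_2e(ij)=S_{ji}\tau_{ij}=\tau_{ij}S_{ij}$. The ring $A(i,j)$ is prime if and only if $\tau_{ji}\tau_{ij}\ne0$.
\item[(b)] There is an element $\tau_{ii}$ of degree $d_{ii}$ such that $1,\tau_{ii}$ is a left and a right $S_{ii}$-basis of $A(i,i)$.
\item[(c)] Let $A$ be nondegenerate. For all $i,j$ there are a graded isomorphism $\phi_{ij}\colon S_{ij}\to S_{ji}$ and an element $f_{ij}\in F_{ij}$, homogeneous of degree $d_{ij}$ and zero if $i\ne j$, such that $\sigma_{ij}=\tau_{ij}+f_{ij}$ satisfies
$$
\sigma_{ij}p=\phi_{ij}(p)\sigma_{ij}\quad(p\in S_{ij}),\qquad \sigma_{ji}\sigma_{ij}\in F_{ij}\setminus\{0\}.
$$
Moreover $\phi_{ji}\phi_{ij}=1$ and $\phi_{ii}\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows by comparing graded dimensions. The space $e(ji)A_2e(ij)$ is free of rank one on each side, and is generated on each side by a nonzero element $\tau_{ij}$ of lowest degree. If $\tau_{ji}\tau_{ij}=0$, then $\tau_{ji}A_2\tau_{ij}=0$. Otherwise $\tau_{ij}\tau_{ji}\tau_{ij}\ne0$, and any composable product of nonzero elements of the four components of $A(i,j)$ is nonzero. So $A(i,j)$ is prime.

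(b) Write $B=A(i,i)$. It has a left $S_{ii}$-basis $b_0,b_1$ in degrees $0$ and $d_{ii}$. If $1$ lay in $S_{ii}^{>0}B$, then $1=pb_1$ with $p$ of positive degree. This would give $pB=B$, which is impossible for a nonzero free module. So $1$ belongs to a homogeneous left basis, and likewise to a right one. Thus $B/S_{ii}$ is free of rank one on each side, and we let $\tau_{ii}$ lift a generator.

(c) For $i\ne j$ everything follows from (a). Let $i=j$ and $\tau=\tau_{ii}$. By (b) we have $\tau p=\phi(p)\tau+D(p)$, where $\phi$ is a graded automorphism of $S_{ii}$ and $D(pp')=\phi(p)D(p')+D(p)p'$.

Suppose that $\phi=1$. Write $\tau^2=a\tau+b$ with $a,b\in S_{ii}$. Taking commutators with $p$ gives $2D(p)\tau+D^2(p)=aD(p)$. Hence $D=0$ and $B$ is commutative, contrary to the hypothesis. So $\phi\ne1$.

The identity $D(pp')=D(p'p)$ now shows that $D(p)=f\cdot(\phi(p)-p)$ for a homogeneous $f\in F_{ii}$. Then $\sigma=\tau+f$ satisfies $\sigma p=\phi(p)\sigma$. Write $\sigma^2=a+b\sigma$ with $a,b\in F_{ii}$. From $\sigma^2p=\phi^2(p)\sigma^2$ and $\phi\ne1$ we get $b=0$. If $a=0$, then $F_{ii}\sigma\cap B$ is a nonzero ideal of square zero, and $B$ is not prime. So $a\ne0$, and then $\phi^2=1$.
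\end{proof}

From now on $A$ is nondegenerate. Inserting $\tau_{ij}$, $f_{ij}$, $\sigma_{ij}$ and $\phi_{ij}$ in positions $k,k+1$ and summing over all words, we obtain elements $\tau_k\in A_n$, $f_k\in F$ and $\sigma_k=\tau_k+f_k\in\tA_n$, and involutions $\phi_k$ of $S$ and $F$. Each $\sigma_k$ is invertible, and $\sigma_kp=\phi_k(p)\sigma_k$ for $p\in F$. Distant $\sigma_k$ commute, and so do distant $\phi_k$.

The next lemma is where the number $3!$ produces the braid relation.

\begin{lemma}\label{lem:phi}
We have $\phi_1\phi_2\phi_1=\phi_2\phi_1\phi_2$. Moreover
$$
\phi_1(x_1)e(ij)=\bigl(\gamma_{ij}x_2+\eta_{ij}(x_1)\bigr)e(ij),
$$
where $\gamma_{ij}\in\C^\times$, each $\eta_{ij}$ is a homogeneous polynomial of positive degree or zero, and $\eta_{ii}=0$.
\end{lemma}

\begin{proof}
Take $n=3$. Let $G_\bi$ be the group of automorphisms of $F_\bi$ induced by those elements of $\langle\phi_1,\phi_2\rangle$ that preserve $F_\bi$. We claim that $|G_\bi|$ divides $N=\#\{w:w\bi=\bi\}$.

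Let $\overline F$ be an algebraic closure of $F_\bi$. The space $V=e(\bi)\tA_3e(\bi)\ot_{F_\bi}\overline F$ has dimension $N$. Under left multiplication by $F_\bi$ it splits into generalized eigenspaces $V_\chi$, indexed by embeddings $\chi\colon F_\bi\to\overline F$. Each $\psi\in G_\bi$ is conjugation by a product of the $\sigma_k$, and this product maps $V_\chi$ isomorphically onto $V_{\chi\psi^{-1}}$. Since $G_\bi$ acts freely on the set of embeddings, the claim follows.

If the letters of $\bi$ are distinct, then $G_\bi$ is trivial, so $(\phi_1\phi_2)^3=1$ on $F_\bi$.

If $\bi=iij$ with $i\ne j$, then $|G_\bi|\le2$. The group $G_\bi$ contains $\phi_1$ and $(\phi_1\phi_2)^{-1}\phi_2(\phi_1\phi_2)$, both of which are nontrivial on $F_\bi$. They therefore agree, and $(\phi_1\phi_2)^3=1$ on $F_{iij}$. Conjugation by $\phi_1$ or $\phi_2$ inverts $(\phi_1\phi_2)^3$, so the same holds on $F_{iji}$ and $F_{jii}$.

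If $\bi=iii$, then $\phi_1$ and $\phi_2$ are nontrivial involutions. They are distinct: $\phi_1$ fixes $x_3$ and $\phi_2$ fixes $x_1$, so equality would force $\phi_{ii}$ to fix both variables. Hence $G_\bi$ is dihedral of order at least $4$. Its order divides $6$, so $\phi_1\phi_2$ has order $3$. This proves the braid relation.

In particular $\phi_1$ and $\phi_2$ do not commute on $F_{iii}$. So $\phi_{ii}$ acts on $\C x_1\oplus\C x_2$ as a reflection, say
$$
x_1\mapsto bx_1+\gamma x_2,\qquad x_2\mapsto\gamma'x_1-bx_2 .
$$
The trace of $\phi_1\phi_2$ on the span of $x_1,x_2,x_3$ is $b-b^2-b=-b^2$. A product of two reflections of $\C^3$ which has order $3$ has trace $0$. Thus $b=0$ and $\gamma\ne0$, which proves the second statement for $i=j$.

Let $i\ne j$. By homogeneity, $\phi_{ij}(x_1)=\gamma_{ji}x_2+\eta(x_1)$ with $\eta$ a multiple of a positive power of the variable. Suppose that $\gamma_{ji}=0$, so that $\eta\neq0$. Applying the two sides of the braid relation to $x_1e(iij)$ gives
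$$
\gamma_{ii}\,\eta(\phi_{ij}(x_2))=\eta(x_1).
$$
Then $\phi_{ij}$ maps both variables into $\C[x_1]$, contradicting its surjectivity.
\end{proof}

The $\phi_k$ now define an action of $\s_n$ on $S$. We change coordinates so that it becomes the permutation action, as is done for involutive solutions of the set-theoretic Yang--Baxter equation in \cite{ESS}. Put
$$
X_1=x_1,\qquad X_{k+1}=\phi_k(X_k).
$$
Since $\phi_2,\ldots,\phi_{n-1}$ fix $X_1$, we have $\phi_k(X_l)=X_{s_k(l)}$. By Lemma~\ref{lem:phi} and induction, $X_ke(\bi)$ is homogeneous of degree $\delta_{i_k}$, and is a nonzero multiple of $x_ke(\bi)$ plus a polynomial in $x_1,\ldots,x_{k-1}$. Hence $S_\bi=\C[X_1,\ldots,X_n]e(\bi)$.

\begin{lemma}\label{lem:basis}
For any choice of reduced words, the products $\sigma_w$ form a left $F$-basis of $\tA_n$, and the products $\tau_w$ form a left $S$-basis of $A_n$. There are constants $c_{hij}\in\C^\times$, for $h,i,j\in I$, such that
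\begin{equation}\label{eq:c}
\sigma_1\sigma_2\sigma_1e(hij)=c_{hij}\,\sigma_2\sigma_1\sigma_2e(hij).
\end{equation}
\end{lemma}

\begin{proof}
The elements $\sigma_we(\bi)$ with $w\bi=\bj$ induce distinct isomorphisms $F_\bi\to F_\bj$. They are linearly independent by Dedekind's argument, and so form a basis of $e(\bj)\tA_ne(\bi)$. It follows that any product of the $\sigma_k$ with underlying permutation $w$ lies in $F\sigma_w$. Hence $\tau_w-\sigma_w$ is a combination of the $\sigma_v$ with $v$ shorter than $w$, and the $\tau_w$ are independent. The element $\tau_we(\bi)$ has degree $d(w,\bi)$. By \eqref{eq:dim}, the free $S$-module that these elements generate has the same graded dimension as $A_n$, and so equals $A_n$.

Now \eqref{eq:c} holds with a nonzero coefficient in $F_{jih}$. This is also the coefficient of $\tau_2\tau_1\tau_2e(hij)$ in the expansion of $\tau_1\tau_2\tau_1e(hij)$ in the $\tau$-basis. It is therefore a polynomial of degree zero.
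\end{proof}

We can now read off the parameters. Define rational functions $\hQ_{ij}\ne0$ and $g_i$ by
$$
\sigma_1^2e(ij)=\hQ_{ij}(X_1,X_2)e(ij),\qquad f_1e(ii)=g_i(X_1,X_2)e(ii).
$$
Computing $\sigma_1^3$ in two ways gives $\hQ_{ij}(u,v)=\hQ_{ji}(v,u)$. For $i\ne j$, the function $Q_{ij}=\hQ_{ij}$ is a polynomial. The function $P_i=(u-v)g_i$ is a polynomial, because
$$
(X_2\tau_1-\tau_1X_1)e(ii)=P_i(X_1,X_2)e(ii).
$$
The function $Q_{ii}=\hQ_{ii}-g_i(u,v)g_i(v,u)$ is a polynomial, because it is the coefficient of $1$ in $\tau_{ii}^2$, as in \eqref{eq:quad}. All these functions are homogeneous of the required degrees. It remains to compare position $k$ with position $1$.

\begin{lemma}\label{lem:transport}
Let $(i_k,i_{k+1})=(i,j)$. Then
\begin{equation}\label{eq:transQ}
\hQ_{ij}(X_k,X_{k+1})e(\bi)=\Bigl(\prod_{l<k}c_{i_lij}\,c_{i_lji}\Bigr)\sigma_k^2e(\bi).
\end{equation}
If $i=j$, then also
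\begin{equation}\label{eq:transg}
g_i(X_k,X_{k+1})e(\bi)-\Bigl(\prod_{l<k}c_{i_lii}\Bigr)f_ke(\bi)\in S.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being the definition. Let $h=i_{k-1}$ and $U=\sigma_k\sigma_{k-1}$. The element $U$ moves the letter $h$ to the right of $ij$. Conjugation $p\mapsto U^{-1}pU$ preserves $S$ and sends $X_{k-1},X_k$ to $X_k,X_{k+1}$. By \eqref{eq:c} we have $\sigma_{k-1}Ue(\bi)=c_{hij}U\sigma_ke(\bi)$. Therefore
$$
U^{-1}\sigma_{k-1}^2Ue(\bi)=c_{hij}c_{hji}\,\sigma_k^2e(\bi),
$$
and \eqref{eq:transQ} follows from the statement for $k-1$.

In the same way, \eqref{eq:transg} will follow once we know that
$$
(U^{-1}f_{k-1}U-c_{hii}f_k)e(\bi)\in S.
$$
It is enough to check this for $k=2$ and $\bi=hii$. Expand
$$
(\tau_1\tau_2\tau_1-c_{hii}\tau_2\tau_1\tau_2)e(hii)
$$
in the $\sigma$-basis. The term of length three vanishes, and the term for $s_2s_1$ is $-(f_1-c_{hii}Uf_2U^{-1})Ue(hii)$. So its coefficient is also the coefficient of $\tau_2\tau_1e(hii)$ in the $\tau$-basis. It is a polynomial by Lemma~\ref{lem:basis}.
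\end{proof}

\begin{lemma}\label{lem:lambda}
There are constants $\lambda_{hij}\in\C^\times$ such that
$$
\lambda_{hii}=c_{hii},\qquad \lambda_{hij}\lambda_{hji}=c_{hij}c_{hji},\qquad \lambda_{ihj}\,c_{hij}=\lambda_{hij}\lambda_{jhi}.
$$
\end{lemma}

\begin{proof}
Let $T=\sigma_2\sigma_1\sigma_2$. We compute $T\sigma_1^2e(ihj)$ in two ways. Using \eqref{eq:c} twice,
$$
T\sigma_1^2e(ihj)=c_{hij}\,\sigma_2^2\sigma_1\sigma_2\sigma_1e(ihj)=c_{hij}c_{ihj}\,\sigma_2^2Te(ihj).
$$
On the other hand, \eqref{eq:transQ} for the word $jhi$ gives
$$
T\sigma_1^2e(ihj)=\hQ_{ih}(X_3,X_2)Te(ihj)=c_{jhi}c_{jih}\,\sigma_2^2Te(ihj).
$$
Thus $c_{hij}c_{ihj}=c_{jhi}c_{jih}$. This says that $\varepsilon(h,i,j)=c_{ihj}/c_{jhi}$ is invariant under cyclic rotation of its arguments. Clearly $\varepsilon(h,j,i)=\varepsilon(h,i,j)^{-1}$ and $\varepsilon(h,i,i)=1$. So $\varepsilon=1$ whenever two arguments coincide.

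Choose a total order on $I$. Put $\mu_{hij}=\varepsilon(h,i,j)$ if $h<i$ and $h<j$, and $\mu_{hij}=1$ otherwise. Then
$$
\mu_{hii}=1,\qquad\mu_{hij}\mu_{hji}=1,\qquad\mu_{hij}\mu_{ijh}\mu_{jhi}=\varepsilon(h,i,j).
$$
These are exactly the three required identities for $\lambda_{hij}=c_{hij}\mu_{hij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recon}]
Define
$$
\sigma'_ke(\bi)=\Bigl(\prod_{l<k}\lambda_{i_li_ki_{k+1}}\Bigr)\sigma_ke(\bi).
$$
The scalar does not depend on the order of $i_1,\ldots,i_{k-1}$, so distant $\sigma'_k$ commute.

Suppose that $\bi$ has the letters $hij$ in positions $k,k+1,k+2$. The letters before position $k$ contribute the same scalar to $\sigma'_k\sigma'_{k+1}\sigma'_ke(\bi)$ and to $\sigma'_{k+1}\sigma'_k\sigma'_{k+1}e(\bi)$. The remaining scalars are $\lambda_{ihj}$ and $\lambda_{hij}\lambda_{jhi}$ respectively. By \eqref{eq:c} and the third identity of Lemma~\ref{lem:lambda}, the $\sigma'_k$ satisfy the braid relations. By \eqref{eq:transQ} and the second identity, they satisfy \eqref{eq:sigma} with $X_k$ in place of $x_k$.

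We thus have a homomorphism $\iota_n\colon\tR_n\to\tA_n$ with $e(\bi)\mapsto e(\bi)$, $x_k\mapsto X_k$ and $\sigma_k\mapsto\sigma'_k$. It is bijective by Lemma~\ref{lem:basis}. Let $\tau'_k$ be the image of the generator $\tau_k$ of $R_n$. By \eqref{eq:transg} and the first identity of Lemma~\ref{lem:lambda},
\begin{equation}\label{eq:tauprime}
\tau'_ke(\bi)-\Bigl(\prod_{l<k}\lambda_{i_li_ki_{k+1}}\Bigr)\tau_ke(\bi)\in S_\bi,
\end{equation}
and this difference is zero if $i_k\ne i_{k+1}$. So $\iota_n(R_n)$ is generated by $S$ and the $\tau_k$, and equals $A_n$ by Lemma~\ref{lem:basis}.

Omitting $\tau_m$ from the generators, we see in the same way that $\iota_{m+n}$ maps the subalgebra $\rho(R_m\ot R_n)$ onto $\rho(A_m\ot A_n)$. This defines $\alpha_{m,n}$. It fixes the idempotents. It also fixes $R_m\ot1$, because the formulas for $X_1,\ldots,X_m$ and $\tau'_1,\ldots,\tau'_{m-1}$ involve only the first $m$ positions.
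\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

The last assertion is Proposition~\ref{prop:converse}. Let $A$ be as in the first assertion. By Proposition~\ref{prop:dim} and Theorem~\ref{thm:recon}, it is a twist of some $R=R(P,Q)$. It remains to compare the Hopf algebras.

Identify $A_n$ with $R_n$, and hence $K(A)$ with $K(R)$ as modules with bases. Let $\beta_{m,n}$ be the automorphism of $K_m\ot K_n$ induced by $\alpha_{m,n}$. The products and coproducts of the two towers differ only by the maps $\beta_{m,n}^{\pm1}$, so the following lemma completes the proof.

\begin{lemma}
We have $\beta_{m,n}=1$ for all $m,n$.
\end{lemma}

\begin{proof}
The automorphism $\alpha_{m,1}$ fixes $y\ot e_j$ for all $y\in R_m$, so $\beta_{m,1}=1$. The two towers therefore have the same operators $D_j\colon K_n\to K_{n-1}$, defined by writing the component of $\Delta(b)$ in $K_{n-1}\ot K_1$ as $\sum_jD_j(b)\ot\theta_j$. For both products we have
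\begin{equation}\label{eq:leibniz}
D_j(ab)=a\,D_j(b)+q^{d(j,|b|)}D_j(a)\,b.
\end{equation}

We argue by induction on $m+n$, and may assume that $m\ge1$ and $n\ge2$. Let $a\in K_m$ and $b\in K_n$ be classes of indecomposable modules. Since $\alpha_{m,n}$ fixes $R_m\ot1$ and the idempotents $1\ot e(\bj)$, we have $\beta_{m,n}(a\ot b)=a\ot b'$ for an indecomposable class $b'$ of the same weight as $b$. Put $z=b'-b$.

Define $\kappa\colon R_{n-1}\to R_n$ by $\kappa(y)=\rho^R(y\ot e_j)$. Associativity of $\rho^A$ gives
$$
\alpha_{m,n}\circ(1\ot\kappa)=(1\ot\kappa)\circ\alpha_{m,n-1}.
$$
Restriction along $\kappa$ is $D_j$, multiplied by the nonzero series $\dim_qB_j$. As $\beta_{m,n-1}=1$, we conclude that $D_j(z)=0$ for all $j$.

From here on products are taken in $K(R)$. The product of $a$ and $b$ in $K(A)$ is $ab'$. By induction, the right side of \eqref{eq:leibniz} is the same for the two towers, so $D_j(ab')=D_j(ab)$. Thus $D_j(az)=0$, and \eqref{eq:leibniz} gives $D_j(a)z=0$. Applying further operators, we find
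$$
(D_{j_1}\cdots D_{j_m}a)\,z=0
$$
for every word $j_1\cdots j_m$. The scalar on the left is nonzero for some word, because $a$ is the class of a nonzero module. Hence $z=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
We may replace $A$ by $R(P,Q)$. Write $d=d_{ii}$ for the only entry of the matrix.

If $d<0$, then $Q=0$, so $P\ne0$ and $P$ is a constant. Then $R_n$ is the nilHecke algebra, which gives the divided powers \cite{KL1}.

If $d>0$, then each $R_n$ is connected, so $K_n$ has basis $\theta^n$. At $q=1$ we get the polynomial Hopf algebra $\Z[\theta]=K(H(0,0))$.

If $d=0$, then $P$ is linear and $Q$ is a constant. Adding a constant to $\tau_k$, we may assume that $P=pu$. The coefficients $L$ and $M$ in \eqref{eq:braid} are constants, and they vanish at $x_1=0$. By \eqref{eq:quad}, the degree zero part of $R_n$ is therefore $H_n=H_n(-p,Q)$, and $R_n=S\ot H_n$. Extension of scalars from $H_n$ to $R_n$ matches the indecomposable projective modules, up to shift, and commutes with induction and restriction.
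\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}

Let $(I,\cdot)$ be a Cartan datum, and put $a_{ij}=2\,i\cdot j/i\cdot i$. We use the conventions of \cite{KL1,KL2}, in which $q$ is the inverse of the parameter $v$ of \cite{L}. The $\Z[q,q^{-1}]$-algebra $\ff$ is generated by the divided powers $\theta_i^{(n)}=\theta_i^n/[n]_i!$. It is spanned over $\Q(q)$ by the words $\theta_\bi$, and its component of weight $ni$ has basis $\theta_i^{(n)}$. For $i\ne j$ and $m=1-a_{ij}$ we have the Serre relation
\begin{equation}\label{eq:serre}
\sum_{c=0}^m(-1)^c\begin{bmatrix}m\\ c\end{bmatrix}_i\theta_i^{m-c}\,\theta_j\,\theta_i^c=0.
\end{equation}

A graded tower $A$ {\it categorifies $\ff$} if $\theta_i\mapsto[B_i]$ extends to an algebra isomorphism $\ff\to K(A)$, and $\dim_qe(\bj)A_ne(\bi)$ is Lusztig's pairing $(\theta_\bj,\theta_\bi)$. Explicitly, the second condition says that \eqref{eq:dim} holds with
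$$
d_{ij}=-i\cdot j,\qquad\dim_qB_i=\frac1{1-q^{i\cdot i}}.
$$
By Proposition~\ref{prop:dim} it is automatic if the $B_i$ have these dimensions and the isomorphism respects coproducts. We make no assumption on the multiplication in $B_i$.

Every KLR tower $R$ categorifies $\ff$; see \cite{KL1,KL2,R}, and \cite{KOP} for a statement with arbitrary parameters. A twist of $R$ has the same graded dimensions. It also has the same Grothendieck ring, since the maps $\beta_{m,n}$ fix the elements $\theta_\bi\ot\theta_\bj$, which span over $\Q(q)$. This proves one direction. For the other, we assume that $A$ categorifies $\ff$ and verify the hypotheses of Theorem~\ref{thm:recon}.

\begin{lemma}\label{lem:poly}
Each $B_i$ is a polynomial ring on a generator of degree $i\cdot i$, and $A(i,i)$ is a noncommutative prime ring.
\end{lemma}

\begin{proof}
Write $B=B_i$, $t=q^{i\cdot i}$ and $H_n=e(i^n)A_ne(i^n)$. In this proof we measure degrees in units of $i\cdot i$.

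The isomorphism $\ff\cong K(A)$ preserves weights. So $H_n$ has a single indecomposable projective module $W_n$ up to shift, and it occurs in $H_n$ with graded multiplicity $[n]_i!$. By \eqref{eq:dim} we may normalize it so that $\dim_qW_n=(1-t)^{-n}$. Then $W_n$ is free of rank one over $B^{\ot n}$, and we identify it with $B^{\ot n}$.

The endomorphisms of $W_n$ are the right multiplications by a graded subalgebra $Z_n\subset B^{\ot n}$. By Morita theory, $H_n=\End_{Z_n}(B^{\ot n})$, and $B^{\ot n}$ is a free right $Z_n$-module of graded rank $\prod_{k=1}^n(1+t+\cdots+t^{k-1})$. The restriction of $W_3$ to $H_2\ot B$ is projective, and so is isomorphic to $W_2\ot B$ by dimension. This isomorphism is $B^{\ot3}$-linear of degree zero, hence a scalar. So $H_2\ot B$ acts on $B^{\ot3}$ in the evident way, and likewise $B\ot H_2$.

Let $x$ span the degree one part of $B$, and let $x_k$ be its copies in tensor powers of $B$. The degree one part of $Z_2$ is spanned by an element $z=ax_1+bx_2$.

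We claim that $ab\ne0$. Otherwise, reversing the order of the tensor factors if necessary, we may assume that $z=x_1$. Then $B^{\ot2}=Z_2\oplus x_2Z_2$. Define $\partial\in H_2$ by $\partial(p+x_2p')=p'$ for $p,p'\in Z_2$. It commutes with $x_1$. It is a matrix unit in $H_2\cong M_2(Z_2)$, so every $H_2$-module is the direct sum $\ker\partial\oplus x_2\ker\partial$, and $\partial x_2$ is the identity on $\ker\partial$.

Consider the $H_3$-module $V=B^{\ot3}\ot_{Z_3}\C$, which has graded dimension $(1+t)(1+t+t^2)$. Let $v$ be the image of $1$. Let $V_1$ and $V_2$ be the kernels of $\partial_1=\partial\ot1$ and $\partial_2=1\ot\partial$. Then
$$
V=V_1\oplus x_2V_1=V_2\oplus x_3V_2,\qquad\dim_qV_1=\dim_qV_2=1+t+t^2 .
$$
The operator $x_3$ commutes with $x_2$ and preserves $V_1$, so its rank on $V$ is twice its rank on $V_1$. It is injective on $V_2$, so its rank on $V$ is at least $3$. Hence $V_1$ has basis $v,x_3v,x_3^2v$, and $x_3^3v=0$. The operator $x_2$ preserves $V_2$ and is injective on $V_1$, so the same argument shows that $V_2$ has basis $v,x_2v,x_2^2v$.

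The vector $x_1v$ lies in $V_1\cap V_2$, while $x_3v\notin V_2$. So $x_1v=0$. Now $\partial(x_2^2)$ is an element of $Z_2$ of degree one, hence a multiple of $x_1$, and therefore $\partial_1x_2^2v=0$. Thus $x_2^2v$ is a multiple of $x_3^2v$, and $x_3x_2^2v=0$. This contradicts the injectivity of $x_3$ on $V_2$, and proves the claim.

Since $a\ne0$, we again have $B^{\ot2}=Z_2\oplus x_2Z_2$. Suppose that $x^m=0\ne x^{m-1}$ for some $m\ge2$. By the binomial theorem, $z^{2m-2}$ and $x_2z^{2m-3}$ are both nonzero multiples of $x_1^{m-1}x_2^{m-1}$. This is impossible, since they lie in different summands. So $x$ is not nilpotent, and $B=\C[x]$ by dimension. Finally, $A(i,i)\cong M_2(Z_2)$ and $Z_2$ is a domain.
\end{proof}

\begin{lemma}\label{lem:serre}
Let $A$ be a polynomial tower satisfying \eqref{eq:dim} with $d_{ij}=-i\cdot j$. If \eqref{eq:serre} holds in $K(A)$, then $\tau_{ji}\tau_{ij}\in S_{ij}$ is not divisible by $x_2$.
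\end{lemma}

\begin{proof}
Put $\bj_c=i^{m-c}ji^c$ and $\bi=\bj_0$, and write $A'=A_{m+1}$. Let $E=e(\bi)A'e(\bi)$. By \eqref{eq:dim} we have $E=\rho(e(i^m)A_me(i^m)\ot B_j)$. So $x_{m+1}$ is central in $E$, and $x_{m+1}E\ne E$.

By \eqref{eq:serre}, the module $A'e(\bi)$ is a summand of a sum of shifts of the modules $A'e(\bj_c)$ with $c$ odd. Therefore
\begin{equation}\label{eq:factor}
e(\bi)\in\sum_{c\ge1}e(\bi)A'e(\bj_c)A'e(\bi).
\end{equation}
If $i\cdot j=0$, this says that $\tau_{ji}\tau_{ij}$ is a unit. So assume that $d=-i\cdot j>0$.

Fix $c\ge1$ and let $k=m+1-c$. The algebra $C=A(i,j)$ acts in positions $k,k+1$ on
$$
Y=(e(\bj_{c-1})+e(\bj_c))A'e(\bi),
$$
and $Y$ is projective over $C$ by Condition (3). Now $C$ is nonnegatively graded, with degree zero part $\C e(ij)\oplus\C e(ji)$. So $Y$ is a sum of shifts of $Ce(ij)$ and $Ce(ji)$, with graded multiplicities $y,y'\in\N((q))$, say. By \eqref{eq:dim} we have $\dim_qe(\bj_c)Y=q^d\dim_qe(\bj_{c-1})Y$, that is,
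$$
q^dy+y'=q^d(y+q^dy').
$$
Hence $y'=0$, and $e(\bj_c)A'e(\bi)=\tau_ke(\bj_{c-1})A'e(\bi)$. The same argument applies to right modules. By induction on $c$,
$$
e(\bi)A'e(\bj_c)A'e(\bi)=E\,\tau_m\cdots\tau_k\,\tau_k\cdots\tau_m\,E .
$$
Every crossing in this product is between $i$ and $j$. By Lemma~\ref{lem:two}(a), the square of such a crossing is a polynomial, and polynomials can be moved through it. Working from the middle outwards, we see that $\tau_m\cdots\tau_k\tau_k\cdots\tau_me(\bi)$ is a polynomial multiple of $\tau_m^2e(\bi)$. If $x_2$ divided $\tau_{ji}\tau_{ij}$, then \eqref{eq:factor} would give $e(\bi)\in x_{m+1}E$, a contradiction.
\end{proof}

By Lemmas~\ref{lem:poly}, \ref{lem:serre} and \ref{lem:two}(a), the tower $A$ is polynomial and nondegenerate. By Theorem~\ref{thm:recon} it is a twist of some $R(P,Q)$ with $\delta_i=i\cdot i$ and $d_{ij}=-i\cdot j$. The polynomial $Q_{ii}$ has negative degree and so vanishes. Hence $P_i$ is a nonzero constant, and by rescaling $\tau_{ii}$ we arrange that $P_i=1$.

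The relation \eqref{eq:serre} is a linear relation among the classes $\theta_\bi$, so it also holds in $K(R(P,Q))$. Applying Lemma~\ref{lem:serre} to $R(P,Q)$ gives $Q_{ij}(u,0)\ne0$. Thus $R(P,Q)$ is a KLR tower.

Suppose finally that the Dynkin diagram is connected. We show that all the polynomials $\eta_{hi}$ of Lemma~\ref{lem:phi} vanish. Let $i\ne j$ with $i\cdot j\ne0$, and put $y=\phi_2(x_2)$. On the word $hij$, the elements $x_1,x_2,y$ are algebraically independent, and
$$
X_2=\gamma_{hi}x_2+\eta_{hi}(x_1),\qquad X_3=\gamma_{hj}y+\eta_{hj}(x_1),\qquad\sigma_2^2=Q_{ij}(x_2,y).
$$
By \eqref{eq:transQ}, the polynomial $Q_{ij}(X_2,X_3)$ does not involve $x_1$. Assume that $\eta_{hj}=0$, and set $y=0$. Since $Q_{ij}(u,0)$ is a nonzero multiple of $u^{-a_{ij}}$, we get $\eta_{hi}=0$. Starting from $\eta_{hh}=0$ and following the edges of the diagram, we conclude that $\eta_{hi}=0$ for all $i$.

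It follows that $X_ke(\bi)=\bigl(\prod_{l<k}\gamma_{i_li_k}\bigr)x_ke(\bi)$. The difference in \eqref{eq:tauprime} also vanishes, since for $i_k=i_{k+1}$ it is a polynomial of negative degree. So $A\cong R^\omega$, where $\omega_h$ multiplies $x_ke(\bi)$ by $\gamma_{hi_k}^{-1}$ and $\tau_ke(\bi)$ by $\lambda_{hi_ki_{k+1}}^{-1}$. This completes the proof of Theorem~\ref{thm:unique}.

\begin{remark}
Twists cannot be avoided, even for $\mathfrak{sl}_2$. Take the rescaling $x\mapsto\gamma x$, $\tau\mapsto\gamma^{-1}\tau$ of the nilHecke tower. In the twisted tower, the element $\rho(x\ot1+1\ot x)$ is central only if $\gamma=1$. The condition on graded dimensions cannot be dropped either. For any connected algebra $B$, the tower $\bigoplus_nR_n\ot B^{\ot n}$ has the same twisted Hopf algebra as $R$.
\end{remark}

\begin{remark}\label{rem:finite}
Some nondegeneracy is necessary in Theorem~\ref{thm:structure}. Let $\overline A$ be any finite-dimensional tower with $\overline A_1=\C$ which gives rise to a Hopf algebra. Placing $\overline A_n$ in degree zero, we obtain a polynomial tower $\bigoplus_n\overline A_n\ot\C[x_1,\ldots,x_n]$ which gives rise to the same Hopf algebra, with scalars extended. Its second term is commutative. A classification of all degenerate polynomial towers would therefore contain the finite-dimensional problem of \cite{BLL2}.
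\end{remark}

\end{document}
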